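\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\def\N{{\mathbb{N}}}
\def\K{{\mathbb{K}}}
\def\A{{\mathcal{A}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\lc}{lc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title[Vector fields of graphic multiarrangements]{Vector fields of graphic multiarrangements,\\ face rings and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abe and Murai identified the translation invariant logarithmic vector fields of a connected graphic arrangement with the face ring of a simplicial poset. We extend their theorem to every graph and every multiplicity: the vector fields form the common kernel of explicit operators on a weighted face ring. In characteristic zero, we determine this module for all multiplicities in the balanced cone, which contains every simple graphic arrangement. We identify it, up to a free summand, with a module of rational functions, and construct a vector space basis from trees. This yields generators and the Hilbert series with no freeness assumption. The same method gives the Hilbert series of the ideal generated by arbitrary powers of the forms $x_u-x_v$.
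\end{abstract}

\maketitle

\section{Introduction}

Logarithmic vector fields of arrangements with multiplicities were introduced by Ziegler \cite{Zi}. For graphic arrangements, their freeness is now well understood. After work of Terao \cite{Te} and Abe--Nuida--Numata \cite{ANN}, DiPasquale \cite{D2} classified the free multiplicities on the braid arrangement inside the so-called balanced cone. Recently Gao and Wang \cite{GW} proved his conjecture on the remaining ones and gave a freeness criterion for all graphs. Much less is known about the modules that are not free. When all multiplicities are one, M\"uhlherr \cite{Mu} found generators, and Abe and Murai found the Hilbert series \cite{AM1} and then a basis and an isomorphism with a face ring \cite{AM2}. The purpose of this note is to extend these results to higher multiplicities.

We begin by fixing notation. Let $\K$ be a field, $\ell\ge2$, $\N=\{0,1,2,\dots\}$, $S=\K[x_1,\dots,x_\ell]$ and $R=\K[x_u-x_v\mid u,v\in[\ell]]$. We write $\bm e_v$ for the standard vectors, $\bm 1$ for their sum, and $|\bm a|$ for the sum of the entries of $\bm a$. A {\bf multiplicity} is a family $m$ of integers $m_{uv}=m_{vu}\in\N$, where $u\ne v$. Its graph $G$ has vertex set $[\ell]$ and the edges $uv$ with $m_{uv}>0$. Writing a vector field $\sum_v f_v\partial_{x_v}$ as a tuple, we put
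\[
D_R(m)=\{(f_1,\dots,f_\ell)\in R^\ell\mid (x_u-x_v)^{m_{uv}}\text{ divides }f_u-f_v\text{ for all }u\neq v\}.
\]
Since $S=R[x_1]$, the module of logarithmic vector fields of the multiarrangement $(\A_G,m)$ is $D(\A_G,m)=D_R(m)\otimes_RS$. Entrywise multiplication makes $D_R(m)$ a ring of generalized splines \cite{D1}.

We next define weighted face rings. For $\bm b\in\N^\ell$ and $k\in\N$, let $G^k_{\bm b}$ be the graph whose edges are the pairs $uv$ with
\[
b_u+b_v<m_{uv}-k .
\]
Its vertices are the ends of these edges, together with all $v$ such that $b_v=0$ in the case $k=0$. Let $P^k_m$ be the set of pairs $(W,\bm b)$, where $W$ is the vertex set of a connected component of $G^k_{\bm b}$. The {\bf weighted face ring} $\K[P^k_m]$ has the $\K$-basis $\{x_{(W,\bm b)}\mid (W,\bm b)\in P_m^k\}$ and the product
\[
x_{(W,\bm b)}\,x_{(W',\bm b')}=\sum_{W''\subset W\cap W'}x_{(W'',\bm b+\bm b')}.
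\]
It is an $S$-algebra via $x_v\mapsto\sum_W x_{(W,\bm e_v)}$. Define $\partial^{(k)}:\K[P^0_m]\to\K[P^k_m]$ by
\[
\partial^{(k)}x_{(W,\bm b)}=\sum_{\bm c\le \bm b,\ |\bm c|=k}\ \prod_v\binom{b_v}{c_v}\sum_{W'\subset W}x_{(W',\bm b-\bm c)}.
\]
In these sums $\bm c\in\N^\ell$, and only pairs belonging to $P^k_m$ occur. Our first result has no hypothesis on the field, the graph or the multiplicity.

\begin{theorem}\label{thm:face}
For every multiplicity $m$, there is an isomorphism of graded $R$-algebras
\[
D_R(m)\cong\{F\in\K[P^0_m]\mid \partial^{(k)}F=0\text{ for all }k\ge1\}.
\]
If $\operatorname{char}\K=0$, then the right-hand side equals $\ker\partial^{(1)}$.
\end{theorem}

If $G$ is connected and all $m_{uv}\le1$, then $P^k_m$ is empty for $k\ge1$ and $\K[P^0_m]$ is the face ring $\K[P_G]$ of Abe and Murai. So this case is \cite[Theorem 1.1]{AM2} (see Remark \ref{rem:AM}).

Our main result computes this kernel. Following \cite{D2}, but allowing zero values, we call $m$ {\bf balanced} if
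\[
m_{uv}\le m_{uw}+m_{wv}+1\quad\text{for all distinct }u,v,w.
\]
Every multiplicity with values in $\{0,1\}$, or more generally in $\{k,\dots,2k+1\}$, is balanced. Any multiplicity becomes balanced when a large constant is added to all $m_{uv}$.

Let $A=\K[z_1,\dots,z_\ell]/(z_1+\dots+z_\ell)$ and $\widehat A=A[z_1^{-1},\dots,z_\ell^{-1}]$. These are $R$-modules, with $x_u-x_v$ acting as $\partial/\partial z_v-\partial/\partial z_u$. For $f\in A$, let $\deg_{uv}f$ be the degree in $s$ of $f(\bm z+s(\bm e_u-\bm e_v))$, with $\deg_{uv}0=-\infty$, and put $\deg_{uv}(f/g)=\deg_{uv}f-\deg_{uv}g$. Then
\[
L(m)=\{\phi\in\widehat A\mid \deg_{uv}\phi<-m_{uv}\text{ for all }u\ne v\}
\]
is an $R$-submodule of $\widehat A$.

A {\bf descent from $w$} is a sequence $w=v_0,v_1,\dots,v_r$ in $[\ell]$ with $v_1,\dots,v_{r-1}>w>v_r$, in which any two equal terms are separated by a smaller term. There are finitely many descents. For $\bm a\in\N^\ell$, the {\bf $\bm a$-length} of a descent is
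\[
\sum_{i=1}^r\big(a_{v_{i-1}}+a_{v_i}+1-m_{v_{i-1}v_i}\big).
\]
Let $B(m)$ be the set of pairs $(w,\bm a)\in[\ell]\times\N^\ell$ such that $a_w=0$ and every descent from $w$ has positive $\bm a$-length.

\begin{theorem}\label{thm:main}
Suppose that $\operatorname{char}\K=0$ and that $m$ is balanced.
\begin{itemize}
\item[(1)] $D_R(m)\cong R\oplus L(m)$ as $R$-modules.
\item[(2)] $D_R(m)$ has an explicit $\K$-basis $\{\theta_{w,\bm a}\mid(w,\bm a)\in B(m)\}$, where $\theta_{w,\bm a}$ is homogeneous of degree $|\bm a|$.
\end{itemize}
\end{theorem}

The balanced cone is the exact range of our isomorphism. The map $R\oplus L(m)\to D_R(m)$ that we construct is injective for every $m$, and it is surjective if and only if $m$ is balanced (Theorem \ref{thm:iff}). We give the following applications, all in characteristic zero.
\begin{itemize}
\item For every balanced $m$, we obtain the Hilbert series and a finite generating set of $D(\A_G,m)$ (Corollaries \ref{cor:hilb} and \ref{cor:gen}).
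\item For arbitrary exponents, we compute the Hilbert series of the ideal generated by powers of the forms $x_u-x_v$ (Proposition \ref{prop:powers}).
\item For every $m$, we bound the Hilbert series of $D_R(m)$ from both sides, and show that the upper bound is attained under a four-point condition (Proposition \ref{prop:four}).
\end{itemize}
We do not obtain a basis or a closed formula that covers all unbalanced multiplicities.

Some ingredients of the proof have earlier sources. The integrals $\zeta_{\bm n}$ in \S3 go back to Bandlow--Musiker \cite{BM}, and Feigin--Wang--Yoshinaga \cite{FWY} used them to write bases of free multiarrangements. Producing vector fields by differentiating a highly tangent one is an idea from \cite{Yo}. Our map from $\widehat A$ is an algebraic inverse Laplace transform, in the spirit of \cite{BV}. We add an elimination of one variable at a time, in which the Helly property of trees lifts every leading coefficient.

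Theorems \ref{thm:face} and \ref{thm:main} are proved in \S2 and \S3, which are independent of each other. The applications are in \S4.

\section{Proof of Theorem \ref{thm:face}}

We realize each weighted face ring as a ring of tuples, and then expand the $v$th entry in powers of $x_v$.

\subsection*{A model for $\K[P_m^k]$}
Let $I^k_{uv}=(x_u,x_v)^{m_{uv}-k}$, where a non-positive power of an ideal means $S$. Put
\[
I^0_v=(x_v)\cap\bigcap_{u\ne v}I^0_{uv}\qquad\text{and}\qquad I^k_v=\bigcap_{u\ne v}I^k_{uv}\quad(k\ge1).
\]
Define $\partial^{(k)}:S\to S$ by $F(\bm x+s\bm 1)=\sum_k(\partial^{(k)}F)s^k$. This map is $R$-linear. It sends $I^0_{uv}$ into $I^k_{uv}$, and $I^0_v$ into $I^k_v$.

\begin{lemma}\label{lem:model}
There are isomorphisms of $S$-algebras
\[
\K[P^k_m]\cong\Big\{(F_v)\in\prod_vS/I^k_v\ \Big|\ F_u\equiv F_v \bmod I^k_{uv}\text{ for all }u\ne v\Big\},
\]
under which $\partial^{(k)}$ acts entrywise.
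\end{lemma}

\begin{proof}
The right-hand side is $\N^\ell$-graded. A monomial $x^{\bm b}$ lies outside $I^k_v$ exactly when $v$ is a vertex of $G^k_{\bm b}$, and outside $I^k_{uv}$ exactly when $uv$ is an edge of $G^k_{\bm b}$. So the part of degree $\bm b$ is the space of functions on the vertices of $G^k_{\bm b}$ that are constant on components. Send $x_{(W,\bm b)}$ to the tuple with entries $x^{\bm b}$ on $W$ and $0$ elsewhere.

The graph $G^k_{\bm b+\bm b'}$ is a subgraph of both $G^k_{\bm b}$ and $G^k_{\bm b'}$. Also, $G^k_{\bm b-\bm c}$ is a subgraph of $G^0_{\bm b}$ when $|\bm c|=k$. Hence the entrywise operations are given by the formulas in the introduction.
\end{proof}

\begin{rem}\label{rem:AM}
Suppose that $G$ is connected and all $m_{uv}\le1$. Then $G^0_{\bm b}=G-\supp(\bm b)$. The simplicial poset $P_G$ of \cite{AM2} consists of the pairs $(W,T)$, where $W$ is the vertex set of a component of $G-T$. Put $\bm 1_T=\sum_{v\in T}\bm e_v$.

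The minimal common upper bounds of $(W,T)$ and $(W',T')$ correspond to the components of $G-(T\cup T')$ inside $W\cap W'$. If there are any, the meet is $(W'',T\cap T')$ with $W''\supset W\cup W'$. So the elements $x_{(W,\bm 1_T)}$ satisfy the defining relations of the face ring $\K[P_G]$. The resulting homomorphism $\K[P_G]\to\K[P^0_m]$ maps the basis in \cite[Lemma 2.4]{AM2} bijectively onto ours, so it is an isomorphism.
\end{rem}

\subsection*{Proof of the theorem}
We use the model in Lemma \ref{lem:model}. Since $S=R[x_v]$ and $(x_u,x_v)=(x_u-x_v,x_v)$, we have
\begin{equation}\label{eq:power}
(x_u,x_v)^j=\bigoplus_{i\ge0}R\,(x_u-x_v)^{\max(j-i,0)}x_v^i .
\end{equation}
The map $(f_v)\mapsto(f_v\bmod I^0_v)$ is a homomorphism of graded $R$-algebras $D_R(m)\to\K[P^0_m]$. It is injective because $R\cap(x_v)=0$. For $k\ge1$, the operator $\partial^{(k)}$ kills $R$, so it kills the image.

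Conversely, let $(F_v)\in\K[P^0_m]$ be killed by all $\partial^{(k)}$ with $k\ge1$. Choose representatives $F_v=\sum_if_{v,i}x_v^i$ with $f_{v,i}\in R$. The coefficient of $x_v^0$ in $\partial^{(k)}F_v\in I^k_v$ is $f_{v,k}$. By \eqref{eq:power},
\begin{equation}\label{eq:div}
(x_u-x_v)^{\max(m_{uv}-k,0)}\text{ divides }f_{v,k}\quad\text{for all }k\ge1\text{ and }u\ne v.
\end{equation}
Thus $F_v\equiv f_{v,0}\bmod I^0_v$. Moreover, $f_{u,0}-f_{v,0}$ lies in $I^0_{uv}\cap R=R(x_u-x_v)^{m_{uv}}$. So $(F_v)$ is the image of $(f_{v,0})\in D_R(m)$.

In characteristic zero, \eqref{eq:div} already follows from \eqref{eq:power} and the single condition $\partial^{(1)}F_v=\sum_kkf_{v,k}x_v^{k-1}\in I^1_v$. \qed

\section{Proof of Theorem \ref{thm:main}}

From now on, $\operatorname{char}\K=0$. Let $\theta_0=(1,\dots,1)$ and $D_0(m)=\{(f_v)\in D_R(m)\mid f_1=0\}$, so that
\[
D_R(m)=R\theta_0\oplus D_0(m).
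\]
For a multiplicity on a single vertex we put $D_0(m)=0$. We first embed $L(m)$ in $D_0(m)$, and then find a basis of $D_0(m)$ inside the image.

\subsection*{From rational functions to vector fields}
Let $\partial_v=\partial/\partial x_v$ act entrywise on $R^\ell$. Since $\sum_v\partial_v$ kills $R$, every $f\in A$ defines an operator $f(\partial)$ on $R^\ell$. For $\bm n\in\N^\ell$, put
\[
\zeta_{\bm n}=\left(\int_{x_1}^{x_v}\prod_{u=1}^\ell\frac{(x_u-s)^{n_u}}{n_u!}\,ds\right)_{v\in[\ell]} .
\]
The entries are invariant under translation by $\bm 1$, so they lie in $R$. Differentiation gives $\partial_w\zeta_{\bm n}=\zeta_{\bm n-\bm e_w}$ if $n_w\ge1$, and
\begin{equation}\label{eq:eta}
\partial_w\zeta_{\bm n}=\prod_{u\ne w}\frac{(x_u-x_w)^{n_u}}{n_u!}\,\bm e_w\qquad\text{if }n_w=0\text{ and }w\neq1.
\end{equation}
For $w=1$, equation \eqref{eq:eta} holds modulo $R\theta_0$. By the first formula,
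\[
\Psi(f\,z^{-\bm n-\bm 1})=f(\partial)\zeta_{\bm n}\qquad(f\in A,\ \bm n\in\N^\ell)
\]
is a well-defined $\K$-linear map $\Psi:\widehat A\to R^\ell$. It satisfies $\Psi(z_v\phi)=\partial_v\Psi(\phi)$.

\begin{lemma}\label{lem:psi}
The map $\Psi$ is $R$-linear. For every multiplicity $m$, it maps $L(m)$ injectively into $D_0(m)$.
\end{lemma}

\begin{proof}
Let $\alpha=x_u-x_v$ and $d=\partial/\partial z_v-\partial/\partial z_u$. Since $\alpha=(x_u-s)-(x_v-s)$, we have
\[
\alpha\zeta_{\bm n}=(n_u+1)\zeta_{\bm n+\bm e_u}-(n_v+1)\zeta_{\bm n+\bm e_v}=\Psi\big(d(z^{-\bm n-\bm 1})\big).
\]
For each $w$, the commutators $[\alpha,\partial_w]$ and $[d,z_w]$ are the same scalar. Hence the identity $\alpha\Psi(\phi)=\Psi(d\phi)$ passes from $\phi$ to $z_w\phi$, and so holds on $\widehat A$.

Next, let $fz^{-\bm n-\bm 1}\in L(m)$. This means that $\deg_{uv}f\le n_u+n_v+1-m_{uv}$ for all $u\ne v$. The difference of the $v$th and $u$th entries of $\zeta_{\bm n}$ is an integral from $x_u$ to $x_v$. The substitution $s=x_u+s'(x_v-x_u)$ shows that it is divisible by $\alpha^{n_u+n_v+1}$. Write $f$ as a polynomial in the variables $z_w$ with $w\ne v$. Its degree in $z_u$ is $\deg_{uv}f$. The operators $\partial_w$ with $w\neq u,v$ preserve divisibility by powers of $\alpha$, and $\partial_u$ lowers the exponent by at most one. Thus $f(\partial)\zeta_{\bm n}\in D_0(m)$.

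Since $L(m)\subset L(0)$, it remains to prove injectivity on $L(0)$. Let $\phi\in L(0)$ satisfy $\Psi(\phi)=0$, and let $(f_u)=\Psi(\phi/z_v)$. No $f_u$ involves $x_v$, because $\partial_v\Psi(\phi/z_v)=0$. On the other hand, $\phi/z_v\in L(0)$ and $\deg_{uv}(\phi/z_v)<-1$ for all $u\neq v$. By the previous paragraph, $x_u-x_v$ divides $f_u-f_v$. Hence all entries equal $f_1=0$.

Repeating this step and using $\Psi(z_v\psi)=\partial_v\Psi(\psi)$, we see that $\phi$ belongs to the ideal $I=\{\psi\in\widehat A\mid\Psi(\widehat A\psi)=0\}$. By $R$-linearity and the Leibniz rule, $I$ is stable under all the derivations $d$. If $I$ were nonzero, it would contain a nonzero element of $A$, and hence, after differentiation, a nonzero constant. This is impossible as $\Psi\ne0$. So $\phi=0$.
\end{proof}

\subsection*{Vector fields attached to trees}
A {\bf marked tree} on $[\ell]$ is a triple $\tau=(T,p,\bm n)$, where $T$ is a finite tree, $p$ is any map from $[\ell]$ to the vertices of $T$, and $\bm n\in\N^\ell$. We write $d_T(u,v)$ for the number of edges between $p(u)$ and $p(v)$. For an edge $e$ of $T$, let $z_e$ be the sum of those $z_v$ for which $e$ separates $p(v)$ from $p(1)$. Put
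\[
\phi_\tau=z^{-\bm n-\bm 1}\prod_{e}z_e\qquad\text{and}\qquad\theta_\tau=\Psi(\phi_\tau).
\]
The vector field $\theta_\tau$ is homogeneous. We call $\tau$ {\bf $m$-admissible} if
\[
d_T(u,v)\le n_u+n_v+1-m_{uv}\quad\text{for all }u\ne v.
\]
We have $\deg_{uv}z_e=1$ if $e$ separates $p(u)$ from $p(v)$, and $\deg_{uv}z_e\le0$ otherwise. So an $m$-admissible tree has $\phi_\tau\in L(m)$ and $\theta_\tau\in D_0(m)$.

We need the following classical property of trees.

\begin{lemma}\label{lem:helly}
Let $p_1,\dots,p_j$ be vertices of a tree and $r_1,\dots,r_j\in\N\cup\{\infty\}$. If $p_u$ and $p_v$ have distance at most $r_u+r_v$ for all $u,v$, then some vertex has distance at most $r_u$ from $p_u$ for every $u$.
\end{lemma}

\begin{proof}
The balls of radius $r_u$ around $p_u$ are pairwise intersecting subtrees. Root the tree, and take in each ball the vertex nearest to the root. Among these, one that is farthest from the root lies in every ball.
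\end{proof}

\subsection*{Eliminating a vertex}
For $k\in\N$, define a multiplicity $m^{(k)}$ on $[\ell-1]$ by
\begin{equation}\label{eq:elim}
m^{(k)}_{uv}=\max\{m_{uv},\ m_{u\ell}+m_{v\ell}-1-2k\}.
\end{equation}
For a simple graph, $m^{(0)}$ is obtained by turning the neighbors of $\ell$ into a clique and deleting $\ell$. For $k\ge1$, one only deletes $\ell$.

Let $M_k$ be the space of all $(f_v)\in D_0(m)$ such that $f_1,\dots,f_{\ell-1}$ have degree at most $k$ in $x_\ell$. No condition is placed on $f_\ell$. These spaces form an exhaustive filtration of $D_0(m)$, which starts with
\begin{equation}\label{eq:bottom}
M_{-1}=R\prod_{u<\ell}(x_u-x_\ell)^{m_{u\ell}}\,\bm e_\ell .
\end{equation}
For $k\ge0$ and $\theta=(f_v)\in M_k$, define the {\bf leading coefficient}
\[
\lc_k(\theta)=(\partial_\ell^kf_1,\dots,\partial_\ell^kf_{\ell-1}).
\]
Its entries lie in $R$ and do not involve $x_\ell$. The kernel of $\lc_k$ is $M_{k-1}$.

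\begin{lemma}\label{lem:upper}
If $m$ is balanced, then $m^{(k)}$ is balanced and $\lc_k(M_k)\subset D_0(m^{(k)})$.
\end{lemma}

\begin{proof}
Put $q_u=\max(m_{u\ell}-k,0)$. We claim that
\begin{equation}\label{eq:metric}
m^{(k)}_{uv}+1=\max\{m_{uv}+1,\ q_u+q_v\}.
\end{equation}
This is the definition when $q_u,q_v>0$. If $q_u=0$, then $m_{u\ell}\le k$ and
\[
m_{v\ell}-k\le m_{v\ell}-m_{u\ell}\le m_{uv}+1,
\]
so both sides of \eqref{eq:metric} equal $m_{uv}+1$. This proves the claim. The functions $m_{uv}+1$ and $q_u+q_v$ both satisfy the triangle inequality, and hence so does their maximum. Thus $m^{(k)}$ is balanced.

Let $(f_v)\in M_k$ and $u,v<\ell$. Put $\alpha=x_u-x_v$ and $g=\partial_\ell^k(f_u-f_v)$. Then $\alpha^{m_{uv}}$ divides $g$, which suffices if $q_u=0$ or $q_v=0$. Assume $q_u,q_v>0$. Since $f_u-f_v=(f_u-f_\ell)-(f_v-f_\ell)$, we have
\[
g\in\mathfrak q=\big((x_u-x_\ell)^{q_u},(x_v-x_\ell)^{q_v}\big)\subset S.
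\]
The ideal $\mathfrak q$ is primary to $(x_u-x_\ell,x_v-x_\ell)$. So $\mathfrak q\cap\K[x_1,\dots,x_{\ell-1}]$ is primary to $(\alpha)$, and is therefore generated by a power of $\alpha$. Expanding $\alpha=(x_u-x_\ell)-(x_v-x_\ell)$, we see that $\alpha^{q_u+q_v-2}\notin\mathfrak q$, because $\binom{q_u+q_v-2}{q_u-1}\ne0$. As $g$ does not involve $x_\ell$, it is divisible by $\alpha^{q_u+q_v-1}$.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:lift}
Let $\ell\ge3$, and let $\tau'$ be an $m^{(k)}$-admissible marked tree on $[\ell-1]$. Then there is an $m$-admissible marked tree $\tau$ on $[\ell]$ such that $\theta_\tau\in M_k$ and $\lc_k(\theta_\tau)=\pm\theta_{\tau'}$.
\end{lemma}

\begin{proof}
Write $\tau'=(T,p,\bm n')$ with $\bm n'=(n_1,\dots,n_{\ell-1})$, and put
\[
r_u=n_u+k+1-m_{u\ell}\qquad(u<\ell).
\]
Suppose that we attach a new leaf at $p(u)$, move the mark $u$ to it, and raise $n_u$ by one. The new edge $e$ has $z_e=\pm z_u$. So this operation changes $\phi_{\tau'}$ at most by a sign, and it preserves admissibility. By repeating it, we may assume that all $r_u\ge0$.

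Admissibility and \eqref{eq:elim} give
\[
d_T(u,v)\le n_u+n_v+1-(m_{u\ell}+m_{v\ell}-1-2k)=r_u+r_v .
\]
By Lemma \ref{lem:helly}, we can choose a vertex $p(\ell)$ of $T$ with $d_T(u,\ell)\le r_u$ for all $u<\ell$. With $\bm n=(\bm n',k)$, this says that $\tau=(T,p,\bm n)$ is $m$-admissible.

For $u<\ell$, the variable $x_\ell$ enters the $u$th entry of $\zeta_{\bm n}$ only through the factor $(x_\ell-s)^k/k!$. Thus $\partial_\ell^{k+1}$ kills this entry, and $\partial_\ell^k$ turns it into the $u$th entry of $\zeta_{\bm n'}$. The operators $z_e(\partial)$ of $\tau$ commute with $\partial_\ell$. On polynomials that do not involve $x_\ell$, they agree with the operators of $\tau'$. Both assertions follow.
\end{proof}

The index sets obey the same recursion. For $\bm a\in\N^\ell$, write $\bm a'=(a_1,\dots,a_{\ell-1})$.

\begin{lemma}\label{lem:index}
Let $\bm a\in\N^\ell$ and $a_w=0$.
\begin{itemize}
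\item[(1)] If $w=\ell$, then $(w,\bm a)\in B(m)$ if and only if $a_u\ge m_{u\ell}$ for all $u<\ell$.
\item[(2)] If $w<\ell$, then $(w,\bm a)\in B(m)$ if and only if $(w,\bm a')\in B(m^{(a_\ell)})$.
\end{itemize}
\end{lemma}

\begin{proof}
A descent from $\ell$ has a single step, which gives (1). For $w<\ell$, the descents from $w$ in $[\ell]$ are exactly the sequences obtained from a descent in $[\ell-1]$ by replacing some of its steps $u,v$ by $u,\ell,v$. The length of $u,\ell,v$ is
\[
a_u+a_v+1-(m_{u\ell}+m_{v\ell}-1-2a_\ell).
\]
So the least length among all such replacements is the length of the original descent with respect to $m^{(a_\ell)}$.
\end{proof}

\subsection*{A basis for $D_R(m)$}
Let $m$ be balanced, and let $(w,\bm a)\in B(m)$ with $w\ge2$. We define recursively when $\theta\in D_0(m)$ has {\bf type} $(w,\bm a)$.
\begin{itemize}
\item For $w=\ell$, it means that $\theta$ is a nonzero scalar multiple of $\prod_{u<\ell}(x_u-x_\ell)^{a_u}\bm e_\ell$.
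\item For $w<\ell$, it means that $\theta\in M_{a_\ell}$ and that $\lc_{a_\ell}(\theta)\in D_0(m^{(a_\ell)})$ has type $(w,\bm a')$.
\end{itemize}

\begin{prop}\label{prop:basis}
Let $m$ be balanced.
\begin{itemize}
\item[(1)] For every $(w,\bm a)\in B(m)$ with $w\ge2$, there is an $m$-admissible marked tree $\tau$ such that $\theta_\tau$ has type $(w,\bm a)$ and degree $|\bm a|$.
\item[(2)] Any family consisting of one element of $D_0(m)$ of each such type is a $\K$-basis of $D_0(m)$.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on $\ell$. There is nothing to prove for a single vertex, and by Lemma \ref{lem:upper} the induction hypothesis applies to every $m^{(k)}$.

(1) Suppose $w=\ell$. Let $T$ be a single edge, with the mark $\ell$ at one end and all other marks at the other end, and let $\bm n=\bm a$. Admissibility means that
\[
a_u\ge m_{u\ell}\quad\text{and}\quad a_u+a_v+1\ge m_{uv}\qquad(u,v<\ell,\ u\neq v).
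\]
The first inequalities hold by Lemma \ref{lem:index}(1). They imply the second ones because $m$ is balanced. By \eqref{eq:eta}, $\theta_\tau$ has the required type and degree.

Suppose $w<\ell$. By Lemma \ref{lem:index}(2) and induction, there is an $m^{(a_\ell)}$-admissible tree for $(w,\bm a')$. Lemma \ref{lem:lift} lifts it to a tree for $(w,\bm a)$. The degree rises by $a_\ell$.

(2) The members with $w=\ell$ form a basis of $M_{-1}$, by \eqref{eq:bottom} and Lemma \ref{lem:index}(1). For $k\ge0$, the map $\lc_k$ embeds $M_k/M_{k-1}$ in $D_0(m^{(k)})$. By Lemma \ref{lem:index}(2) and induction, it sends the members with $w<\ell$ and $a_\ell=k$ to a basis of $D_0(m^{(k)})$. So these members form a basis of $M_k/M_{k-1}$.
\end{proof}

For $w\ge2$, let $\theta_{w,\bm a}$ be the vector field constructed in (1). Its tree is obtained from the one-edge tree on $[w]$ by inserting the marks $w+1,\dots,\ell$ in turn, as in Lemma \ref{lem:lift}. There are no descents from $1$, and we put $\theta_{1,\bm a}=\prod_{u>1}(x_u-x_1)^{a_u}\theta_0$. These last elements form a basis of $R\theta_0$. This proves Theorem \ref{thm:main}(2).

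\begin{rem}
Suppose that all $m_{uv}\le1$. Then every step has non-negative length, and the steps of length zero are the edges of $G-\supp(\bm a)$. So $(w,\bm a)\in B(m)$ if and only if $w$ is the least vertex of a component $W$ of $G-\supp(\bm a)$. For $w\ge2$, one may use the one-edge tree that separates $W$ from its complement. By \eqref{eq:eta}, its vector field is a scalar multiple of $\sum_{v\in W}\prod_{u\ne v}(x_u-x_v)^{a_u}\bm e_v$, which is a basis element in \cite[Proposition 2.11]{AM2}.
\end{rem}

\subsection*{Proof of the main theorem}
Theorem \ref{thm:main}(1) is contained in the following statement.

\begin{theorem}\label{thm:iff}
The map $\Psi:L(m)\to D_0(m)$ is an isomorphism of $R$-modules if and only if $m$ is balanced.
\end{theorem}

\begin{proof}
The map is $R$-linear and injective by Lemma \ref{lem:psi}. If $m$ is balanced, its image contains a basis of $D_0(m)$ by Proposition \ref{prop:basis}.

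Conversely, suppose that the map is surjective. Fix $w$, and let $\phi=\prod_{u\ne w}z_u^{-m_{uw}-1}$. Then $\phi\in L(0)$, and $\Psi(\phi)\in D_0(m)$ by \eqref{eq:eta} and the sentence after it. As $\Psi$ is injective on $L(0)$, we get $\phi\in L(m)$. For distinct $u,v\ne w$, this gives $-m_{uw}-m_{vw}-2=\deg_{uv}\phi<-m_{uv}$. So $m$ is balanced.
\end{proof}

\begin{rem}
The module structure can be read off from a tree. Put $z_W=\sum_{v\in W}z_v$ for $\emptyset\ne W\subsetneq[\ell]$. Every nonzero $\phi_\tau$ has the form $\phi=\prod_Wz_W^{c_W}$, and the Leibniz rule gives
\[
(x_u-x_v)\cdot\phi=\sum_{v\in W,\ u\notin W}c_W\frac{\phi}{z_W}-\sum_{u\in W,\ v\notin W}c_W\frac{\phi}{z_W}.
\]
Each term either contracts an edge between $p(u)$ and $p(v)$, or raises $n_u$ or $n_v$ by one.
\end{rem}

\section{Applications and related results}

We keep the assumption that $\operatorname{char}\K=0$.

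\subsection*{Hilbert series and generators of $D(\A_G,m)$}
The following corollary extends \cite[Corollary 7.13]{AM1} and \cite[Corollary 3.1]{AM2} to the balanced cone.

\begin{cor}\label{cor:hilb}
If $m$ is balanced, then
\[
\Hilb\big(D(\A_G,m),t\big)=\frac1{1-t}\sum_{(w,\bm a)\in B(m)}t^{|\bm a|}
\]
and
\begin{equation}\label{eq:rec}
\Hilb\big(D_0(m),t\big)=\frac{t^{m_{1\ell}+\dots+m_{\ell-1,\ell}}}{(1-t)^{\ell-1}}+\sum_{k\ge0}t^k\Hilb\big(D_0(m^{(k)}),t\big).
\end{equation}
Moreover, if $m'_{uv}=m_{uv}+n_u+n_v$ with $\bm n\in\N^\ell$, then $\Hilb(D_0(m'),t)=t^{|\bm n|}\Hilb(D_0(m),t)$.
\end{cor}

\begin{proof}
The two formulas follow from Theorem \ref{thm:main}(2) and Lemma \ref{lem:index}. The multiplicity $m'$ is balanced, and $L(m)=z^{\bm n}L(m')$. So Theorem \ref{thm:iff} shows that $\prod_v\partial_v^{n_v}$ is a bijection from $D_0(m')$ to $D_0(m)$.
\end{proof}

For large $k$, the multiplicity $m^{(k)}$ is the restriction of $m$ to $[\ell-1]$. So \eqref{eq:rec} computes the Hilbert series in finitely many steps.

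\begin{example}
Let $\ell=4$ and $m_{12}=m_{34}=3$, and let the other multiplicities be $1$. On the pairs $12,13,23$ we have $m^{(0)}=(3,3,3)$, and $m^{(k)}=(3,1,1)$ for $k\ge1$. By \cite{Wa}, these triangles have exponents $(4,5)$ and $(2,3)$. Hence
\[
\Hilb\big(D_0(m),t\big)=\frac{t^5}{(1-t)^3}+\frac{t^4+t^5}{(1-t)^2}+\frac{t(t^2+t^3)}{(1-t)^3}=\frac{t^3+2t^4+t^5-t^6}{(1-t)^3}.
\]
The part of degree $3$ is spanned by $(\partial_3+\partial_4)^2\zeta_{\bm 1}$. Its tree is a path with two edges.
\end{example}

We also get a counterpart of M\"uhlherr's generators \cite{Mu}.

\begin{cor}\label{cor:gen}
Let $m$ be balanced. Then $D(\A_G,m)$ is generated by the finitely many $\theta_{w,\bm a}$ for which $\bm a$ is componentwise minimal in $\{\bm b\mid(w,\bm b)\in B(m)\}$.
\end{cor}

\begin{proof}
Finiteness is Dickson's lemma. For $w=1$ we get $\theta_0$. For $w\ge2$ and $u\ne w$, induction on $\ell$ shows that if $\theta$ has type $(w,\bm a)$, then $(x_u-x_w)\theta$ has type $(w,\bm a+\bm e_u)$. So the $R$-module generated by the listed elements contains an element of every type. It contains $D_0(m)$ by Proposition \ref{prop:basis}(2).
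\end{proof}

\subsection*{Ideals generated by powers of the forms $x_u-x_v$}
For arbitrary $\delta_{uv}=\delta_{vu}\in\N\cup\{\infty\}$, let $h_\delta(t)$ be the Hilbert series of
\[
R/J_\delta,\qquad\text{where }J_\delta=\big((x_u-x_v)^{\delta_{uv}+1}\mid\delta_{uv}<\infty\big).
\]
These ideals appear in the homological approach to graphic multiarrangements \cite{D1,DFMS}. Put $h_\delta=1$ for a single vertex, and define $\delta^{[k]}$ on $[\ell-1]$ by
\[
\delta^{[k]}_{uv}=\min\{\delta_{uv},\ \delta_{u\ell}+\delta_{v\ell}-2k\}.
\]

\begin{prop}\label{prop:powers}
For every $\delta$, we have
\[
h_\delta(t)=\sum_{0\le k\le\min_u\delta_{u\ell}}t^k\,h_{\delta^{[k]}}(t).
\]
\end{prop}

\begin{proof}
The action of $R$ on $A$ is a perfect pairing in each degree. So $h_\delta$ is the Hilbert series of the inverse system
\[
E(\delta)=\{f\in A\mid J_\delta f=0\}=\{f\in A\mid\deg_{uv}f\le\delta_{uv}\text{ for all }u\ne v\}.
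\]
We prove the formula by induction on $\ell$, together with the following claim: $E(\delta)$ is spanned by the products $\prod_ez_e$ of those pairs $(T,p)$ for which $d_T(u,v)\le\delta_{uv}$ for all $u\ne v$. The claim is trivial for a single vertex.

Filter $E(\delta)$ by divisibility by powers of $z_\ell$. Let $z_\ell^kg$ be a nonzero element of $E(\delta)$, and let $u,v<\ell$. Then $0\le\deg_{u\ell}g\le\delta_{u\ell}-k$ and $\deg_{uv}g\le\delta_{uv}$. Since $x_u-x_v=(x_u-x_\ell)-(x_v-x_\ell)$, we also have $\deg_{uv}g\le\deg_{u\ell}g+\deg_{v\ell}g$. So $k\le\min_u\delta_{u\ell}$, and $z_\ell^kg\mapsto g|_{z_\ell=0}$ embeds the $k$th quotient of the filtration in $E(\delta^{[k]})$.

Conversely, let $k\le\min_u\delta_{u\ell}$, and let $(T,p)$ be a pair on $[\ell-1]$ with $d_T\le\delta^{[k]}$. By Lemma \ref{lem:helly}, we can choose $p(\ell)$ with $d_T(u,\ell)\le\delta_{u\ell}-k$ for all $u<\ell$. Attach a path with $k$ edges at this vertex, and move the mark $\ell$ to its end. The new pair satisfies $d_T\le\delta$, and its product maps to the product of the old pair. By induction, the embedding is therefore surjective. This proves both the formula and the claim.
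\end{proof}

\begin{rem}
A form $f\in A$ of degree $d$ satisfies $\deg_{uv}f\le\delta_{uv}$ exactly when it vanishes to order at least $d-\delta_{uv}$ at $\bm e_u-\bm e_v$ (compare \cite{EI}). So Proposition \ref{prop:powers} determines the Hilbert function of every fat point scheme supported on the roots of type $A_{\ell-1}$ in $\mathbb P^{\ell-2}$. In this language, the filtration in the proof is Castelnuovo's restriction to a hyperplane.
\end{rem}

\subsection*{Outside the balanced cone}
Theorem \ref{thm:face} gives information for every multiplicity. Let $c_k(\bm b)$ be the number of connected components of $G^k_{\bm b}$.

\begin{prop}\label{prop:four}
For every $m$, we have the coefficientwise inequalities
\[
\sum_{\bm b\in\N^\ell}\big(c_0(\bm b)-t\,c_1(\bm b)\big)t^{|\bm b|}\le\Hilb\big(D_R(m),t\big)\le\sum_{\bm b\in\N^\ell}\big(c_0(\bm b)-t\min\{1,c_1(\bm b)\}\big)t^{|\bm b|}.
\]
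The upper bound is an equality if, for all distinct $i,j,u,v$,
\begin{equation}\label{eq:four}
m_{ij}+m_{uv}\le\max\{m_{iu}+m_{jv},\ m_{iv}+m_{ju}\}+2.
\end{equation}
\end{prop}

\begin{proof}
The map $\partial^{(1)}:S\to S$ is surjective. By Lemma \ref{lem:model}, the image of $\partial^{(1)}:\K[P^0_m]\to\K[P^1_m]$ therefore contains the submodule $S\cdot1$. In degree $\bm b$, this submodule consists of the constant functions on $G^1_{\bm b}$. Both bounds now follow from Theorem \ref{thm:face}.

Suppose that the image is larger than $S\cdot1$. Then, for some $\bm b$ and $w$, the graph $G^1_{\bm b-\bm e_w}$ has edges $ij$ and $uv$ in different components of $G^0_{\bm b}$. We may assume that $w\notin\{i,j\}$. Then $b_i+b_j\le m_{ij}-2$ and $b_u+b_v\le m_{uv}-1$. None of $iu,iv,ju,jv$ is an edge of $G^0_{\bm b}$. So both sums on the right of \eqref{eq:four} are at most
\[
b_i+b_j+b_u+b_v\le m_{ij}+m_{uv}-3,
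\]
and \eqref{eq:four} fails.
\end{proof}

Condition \eqref{eq:four} holds, for instance, for the constant multiplicity $2$ on any graph with no induced pair of disjoint edges. Such a multiplicity need not be balanced.

\begin{example}
Let $\ell=4$, $m_{12}=m_{34}=2$, $m_{14}=m_{24}=1$ and $m_{13}=m_{23}=0$. This multiplicity violates the balanced inequalities by one, and it violates \eqref{eq:four} by one. An element of $D_0(m)$ of degree $1$ has $f_1=f_2=0$ and $f_3=f_4$, and $(x_1-x_4)(x_2-x_4)$ divides $f_4$. So it is zero, and $D_R(m)$ has dimension $3$ in degree $1$.

However, $\bm e_3\in D_0(m^{(1)})$, so the right-hand side of \eqref{eq:rec} has a nonzero linear term. Also, the coefficient of $t$ in the upper bound of Proposition \ref{prop:four} is $4$. Thus neither hypothesis can be relaxed by increasing its constant. Finding a basis of $D_R(m)$ for all unbalanced $m$ remains an open problem.
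\end{example}

\begin{thebibliography}{DFMS}

\bibitem[AM1]{AM1} T. Abe and S. Murai, Residue ideals of hyperplane arrangements, arXiv:2606.16091.

\bibitem[AM2]{AM2} T. Abe and S. Murai, Vector fields of graphic arrangements and face rings of simplicial posets, arXiv:2608.06767.

\bibitem[ANN]{ANN} T. Abe, K. Nuida and Y. Numata, Signed-eliminable graphs and free multiplicities on the braid arrangement, J. Lond. Math. Soc. (2) 80 (2009).

\bibitem[BM]{BM} J. Bandlow and G. Musiker, A new characterization for the $m$-quasiinvariants of $S_n$ and explicit basis for two row hook shapes, J. Combin. Theory Ser. A 115 (2008).

\bibitem[BV]{BV} M. Brion and M. Vergne, Arrangement of hyperplanes I. Rational functions and Jeffrey--Kirwan residue, Ann. Sci. \'Ecole Norm. Sup. (4) 32 (1999).

\bibitem[D1]{D1} M. DiPasquale, Generalized splines and graphic arrangements, J. Algebraic Combin. 45 (2017).

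\bibitem[D2]{D2} M. DiPasquale, Inequalities for free multi-braid arrangements, Proc. Japan Acad. Ser. A Math. Sci. 94 (2018), 36--41.

\bibitem[DFMS]{DFMS} M. DiPasquale, C. A. Francisco, J. Mermin and J. Schweig, Free and non-free multiplicities on the $A_3$ arrangement, J. Algebra 544 (2020).

\bibitem[EI]{EI} J. Emsalem and A. Iarrobino, Inverse system of a symbolic power I, J. Algebra 174 (1995).

\bibitem[FWY]{FWY} M. Feigin, Z. Wang and M. Yoshinaga, Integral expressions for derivations of multiarrangements, arXiv:2309.01287.

\bibitem[GW]{GW} R. Gao and M. Wang, Free multiplicities on graphic arrangements and free cones over their deformations, arXiv:2612.27298.

\bibitem[Mu]{Mu} L. M\"uhlherr, Separator-based derivations of graphic arrangements, preprint.

\bibitem[Te]{Te} H. Terao, Multiderivations of Coxeter arrangements, Invent. Math. 148 (2002).

\bibitem[Wa]{Wa} A. Wakamiko, On the exponents of 2-multiarrangements, Tokyo J. Math. 30 (2007).

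\bibitem[Yo]{Yo} M. Yoshinaga, The primitive derivation and freeness of multi-Coxeter arrangements, Proc. Japan Acad. Ser. A Math. Sci. 78 (2002).

\bibitem[Zi]{Zi} G. M. Ziegler, Multiarrangements of hyperplanes and their freeness, in: Singularities (Iowa City, IA, 1986), Contemp. Math. 90, Amer. Math. Soc., 1989.

\end{thebibliography}

\end{document}
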